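\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\def\Ass{\operatorname{Ass}}
\def\depth{\operatorname{depth}}
\def\gr{\operatorname{gr}}
\def\Ext{\operatorname{Ext}}
\def\height{\operatorname{ht}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\vv{{\mathfrak v}}
\def\dd{{\mathfrak d}}
\def\V{{\mathcal V}}

\begin{document}

\title{Depth functions of ideals generated by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth function $\depth R/I^t$ of an edge ideal, or of any ideal generated by quadratic monomials, is non-increasing. We determine what happens for arbitrary quadrics. Over any field, every convergent non-negative numerical function is the depth function of an ideal generated by quadrics. Thus the realization conjecture of Herzog and Hibi holds already in degree two. The non-vanishing of any finite number of local cohomology modules of the powers can be prescribed as well. On the other hand, we show that all associated primes of the powers of a quadratic ideal persist, with at most one exception. The exceptional prime can be associated to any finite or cofinite set of powers.
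\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a polynomial ring over a field $k$ with maximal homogeneous ideal $\mm$. The {\em depth function} of a homogeneous ideal $I \subset R$ is the function $\depth R/I^t$, $t \ge 1$. We call $I$ a {\em quadratic ideal} if it is generated by quadratic forms.

Brodmann \cite{Br1,Br2} showed that $\Ass R/I^t$ and $\depth R/I^t$ are constant for $t \gg 1$. Herzog and Hibi \cite{HH} conjectured that, conversely, every convergent non-negative numerical function is a depth function. This was proved by H\`a, Nguyen, N.V. Trung and T.N. Trung \cite{HNTT}, with monomial ideals whose degrees grow with the given function.

The known results in degree two point in the opposite direction. Let $I$ be the edge ideal of a graph. Mart\'inez-Bernal, Morey and Villarreal \cite{MMV} proved that $\Ass R/I^t \subseteq \Ass R/I^{t+1}$. Hien, Lam and Trung \cite{HLT} found that the depth of one power can force a smaller depth of a later power. For instance, $\depth R/I^2 = 1$ implies $\depth R/I^5 = 0$ if the graph is connected and non-bipartite. For connected graphs they conjectured that $H_\mm^1(R/I^t) \neq 0$ implies $H_\mm^1(R/I^{t+1}) \neq 0$, and this was recently proved by Kong \cite{Ko}. Wang and Lu \cite{WL} showed that the depth function is non-increasing for all ideals generated by quadratic monomials. Outside the monomial case, Ene, Rinaldo and Terai \cite{ERT} proved persistence of the associated primes for binomial edge ideals of closed graphs, and monotonicity of the depth function for the Cohen--Macaulay ones among them.

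These results lead to the following problems:
\begin{itemize}
\item Which functions are depth functions of quadratic ideals?
\item Which persistence properties of edge ideals hold for all quadratic ideals?
\end{itemize}

Our main result solves the first problem.
\medskip

\noindent{\bf Theorem \ref{main}}.
Let $k$ be any field and $f$ any convergent non-negative numerical function. There is a quadratic ideal $I$ in a polynomial ring $R$ over $k$ such that $\depth R/I^t = f(t)$ for all $t \ge 1$.
\medskip

The degree is the least possible, since ideals generated by linear forms have constant depth functions. By \cite{WL}, the generators cannot be monomials in general. They can be chosen with at most three terms.

Theorem \ref{main} is a consequence of the following result on local cohomology.
\medskip

\noindent{\bf Theorem \ref{cohomology}}.
Let $\varphi_0,\dots,\varphi_{m-1}$ be convergent non-negative numerical functions. There is a quadratic ideal $I$ in a polynomial ring $R$ over $k$ such that
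$$\dim_k H_\mm^i(R/I^t) = t\,\varphi_i(t) \quad \text{for } 0 \le i < m \text{ and } t \ge 1.$$

Concerning the second problem, a large part of the persistence survives. To a quadratic ideal $I$ we attach a prime ideal $\vv(I)$, which defines the common vertex of the quadrics in $I$. It equals $\mm$ for the edge ideal and the binomial edge ideal of a graph without isolated vertices.
\medskip

\noindent{\bf Theorems \ref{persistence} and \ref{patterns}}.
Let $I$ be a quadratic ideal. Then
$$\Ass R/I^t \setminus \{\vv(I)\} \subseteq \Ass R/I^{t+1} \quad \text{for all } t \ge 1.$$
As $I$ varies, the set of exponents $t$ with $\vv(I) \in \Ass R/I^t$ runs through all finite and cofinite sets. The depth functions of the localizations of quadratic ideals $I$ at primes $\pp \supseteq I$ not containing $\vv(I)$ are exactly the non-increasing non-negative numerical functions.
\medskip

The persistence statement comes from a short local argument. It shows what has to be overcome in Theorem \ref{main}: if $\vv(I) = \mm$, the depth can increase only when the first non-zero local cohomology module has finite length. Moreover, products of ideals, which are the main tool of \cite{HNTT}, are not available in degree two.

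We proceed as follows. Given a quadratic algebra $B$ with suitable subspaces of $B_2$, we construct quadratic ideals $I \subset J$ such that all powers of $J$ have large depth. Up to a direct summand of large depth, $J^t/I^t$ is determined by an arrangement of subspaces in $B_{2t}$. We then choose $B$ so that each graded piece carries the arrangement we need. The ideals are supported on a linear space, as in Ullery's construction of ideals of high regularity from modules \cite{Ul}.

There are four sections. Section 1 collects the tools. Section 2 proves the persistence statement. Section 3 contains the construction, and Section 4 derives the existence theorems.

Throughout, $k$ is an arbitrary field, and tensor products without subscript are taken over $k$. A numerical function is an integer-valued function of $t \ge 1$. It is convergent if it is constant for $t \gg 1$.

\section{Preliminaries}

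We begin with a class of quadratic ideals whose powers are easy to describe.

\begin{Lemma}\label{parity}
Let $R = k[X,Y,Z]$, where $X,Y,Z$ are disjoint sets of variables of bidegrees $(1,0)$, $(0,1)$, $(0,0)$. Let $N$ be an ideal generated by elements of bidegree $(1,1)$, and let $Q = (X)^2+(Y)^2+N$. For $s \ge 0$,
$$(Q^s)_{(a,b)} = \begin{cases} 0 & \text{if } a+b < 2s,\\ N_{(a,b)} & \text{if } a+b = 2s \text{ and } b \text{ is odd},\\ R_{(a,b)} & \text{otherwise.}\end{cases}$$
\end{Lemma}

\begin{proof}
The first case is clear. In the third case, $\lfloor a/2\rfloor + \lfloor b/2 \rfloor \ge s$, so every monomial of bidegree $(a,b)$ lies in $((X)^2+(Y)^2)^s$. In the second case, a product of $s$ generators of $Q$ of bidegree $(a,b)$ must have a factor in $N$ because $b$ is odd. Conversely, $N_{(a,b)} = N_{(1,1)}R_{(a-1,b-1)} \subseteq Q\cdot Q^{s-1}$ by the third case.
\end{proof}

A {\em quadratic algebra} is a graded algebra $B = k[T_1,\dots,T_n]/C$, where $C$ is a quadratic ideal. Such an algebra can be presented by bilinear equations in the following sense.

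\begin{Lemma}\label{double}
Let $S = k[x_1,\dots,x_n,y_1,\dots,y_n]$ with $\deg x_i = (1,0)$ and $\deg y_i = (0,1)$. Let $\pi: S \to B$ send $x_i$ and $y_i$ to $T_i$, and let $N$ be the ideal generated by $S_{(1,1)} \cap \ker \pi$. Then $\pi$ induces an isomorphism $(S/N)_{(a,b)} \cong B_{a+b}$ for all $a,b \ge 1$.
\end{Lemma}

\begin{proof}
The map $S_{(a,b)} \to k[T]_{a+b}$ is surjective. Two monomials of bidegree $(a,b)$ with the same image are congruent modulo the elements $x_iy_j-x_jy_i \in N$. Hence the kernel of this map lies in $N$. The image of $N_{(a,b)} = N_{(1,1)}S_{(a-1,b-1)}$ is $C_2\,k[T]_{a+b-2} = C_{a+b}$.
\end{proof}

We need one classical fact: over any field, all powers of the prime ideal of maximal minors of a generic matrix are primary; see \cite{Tr} or \cite[Section 9]{BV}.

\begin{Lemma}\label{minors}
Let $e \ge 2$ and let $\dd \subset k[p,z] = k[p_1,\dots,p_e,z_1,\dots,z_e]$ be generated by the minors $z_ip_j-z_jp_i$. For all $j \ge 0$, the $k[z]$-modules $\dd^j/\dd^{j+1}$ and $\dd^j/(p)\dd^j$ are torsion-free.
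\end{Lemma}

\begin{proof}
The first module is torsion-free because $\dd^{j+1}$ is $\dd$-primary and $\dd \cap k[z] = 0$. The second is isomorphic to the part of $\dd^j$ of degree $j$ in the variables $p$, which is a $k[z]$-submodule of $k[p,z]$.
\end{proof}

All our lower bounds for the depth come from the next observation.

\begin{Lemma}\label{tensor}
Let $A = k[Z]$ and $\nn = (Z)$, where $Z = Z' \sqcup Z_1 \sqcup \dots \sqcup Z_m$ with $Z_1,\dots,Z_m$ non-empty. Let $H_j$ be a torsion-free $k[Z_j]$-module for $j = 1,\dots,m$, and let $M'$ be any $k[Z']$-module. Then
$$H_\nn^i(M' \otimes H_1 \otimes \dots \otimes H_m) = 0 \quad \text{for } i < m.$$
\end{Lemma}

\begin{proof}
Let $M$ be the tensor product and choose $z_j \in Z_j$. Since tensoring over $k$ is exact, $z_j$ acts injectively on $M/(z_1,\dots,z_{j-1})M$. If $z \in \nn$ acts injectively on a module $M''$ and $H_\nn^{i-1}(M''/zM'') = 0$, then $z$ acts injectively on the $\nn$-torsion module $H_\nn^i(M'')$, which must be zero. The assertion follows by induction.
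\end{proof}

\section{Persistence outside the vertex}

Let $R = k[x_1,\dots,x_n]$. The following lemma is a local version of a well-known argument for ideals containing a variable; compare \cite[Lemma 3.4]{HM} and \cite[Proposition 3.1]{HLT}.

\begin{Lemma}\label{split}
Let $I \subseteq \pp$ be ideals of $R$ with $\pp$ prime. Assume that $\partial g/\partial x_j \notin \pp$ for some $g \in I$ and some $j$. Let $(A,\nn)$ be the completion of $R_\pp/(g)$. For all $i$ and $t \ge 1$ there is an isomorphism of groups
$$H_{\pp R_\pp}^i(R_\pp/I^tR_\pp) \cong \bigoplus_{s=1}^t H_\nn^i(A/I^sA).$$
\end{Lemma}

\begin{proof}
A derivation of $R_\pp$ maps $\pp^2R_\pp$ into $\pp R_\pp$. Hence $g$ is part of a regular system of parameters of $R_\pp$. By Cohen's structure theorem, the completion of $R_\pp$ is $A[[g]]$. Since $g \in I$, the extension of $I$ to this ring is generated by $g$ and $IA$. Therefore,
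$$A[[g]]/I^tA[[g]] = \bigoplus_{s=1}^t (A/I^sA)\,g^{t-s}$$
as $A$-modules. Since $g$ is nilpotent on this module, its local cohomology can be computed with respect to $\nn$.
\end{proof}

For a quadratic ideal $I$, let $\vv(I)$ be the radical of the ideal generated by the quadrics of $I$ and their first partial derivatives. We call it the {\em vertex ideal} of $I$.

\begin{Theorem}\label{persistence}
Let $I$ be a quadratic ideal.\par
{\rm (1)} Let $\pp \supseteq I$ be a prime not containing $\vv(I)$. If $H_{\pp R_\pp}^i(R_\pp/I^tR_\pp) \neq 0$, then $H_{\pp R_\pp}^i(R_\pp/I^{t+1}R_\pp) \neq 0$. In particular, $\depth R_\pp/I^tR_\pp$ is non-increasing.\par
{\rm (2)} $\vv(I)$ is a prime ideal which contains all associated primes of all powers of $I$.\par
{\rm (3)} $\Ass R/I^t \setminus \{\vv(I)\} \subseteq \Ass R/I^{t+1}$ for all $t \ge 1$.
\end{Theorem}

\begin{proof}
Part (1) follows from Lemma \ref{split}.

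For (2), let $\bar k$ be the algebraic closure of $k$, let $\bar R = R \otimes \bar k$, and let $V \subseteq \bar k^n$ be the zero set of $\vv(I)$. Every quadric $g$ satisfies
$$g(a+b) = g(a)+g(b)+\sum_j a_j\frac{\partial g}{\partial x_j}(b).$$
Thus $V$ consists of the points $b$ such that $g(a+b) = g(a)$ for all $a \in \bar k^n$ and all quadrics $g \in I$. So $V$ is a cone which is closed under addition, that is, a linear subspace. Choose coordinates of $\bar R$ in which $V$ is defined by $x_1,\dots,x_s$. Then $\vv(I) = (x_1,\dots,x_s) \cap R$ is prime, and the quadrics of $I$ involve only $x_1,\dots,x_s$. Hence all associated primes of $I^t\bar R$ lie in $(x_1,\dots,x_s)$. This proves (2), since every associated prime of $I^t$ is the contraction of an associated prime of $I^t\bar R$.

By (2), an associated prime $\pp \neq \vv(I)$ of $I^t$ does not contain $\vv(I)$. So (3) is the case $i = 0$ of (1).
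\end{proof}

In particular, all associated primes other than $\mm$ persist for the binomial edge ideal of any graph without isolated vertices. The next result also applies to these ideals.

\begin{Corollary}\label{infinite}
Let $I$ be a quadratic ideal with $\vv(I) = \mm$. If $H_\mm^i(R/I^t)$ has infinite length, then so does $H_\mm^i(R/I^{t+1})$.
\end{Corollary}

\begin{proof}
By local duality, $H_\mm^i(R/I^t)$ has infinite length if and only if $\Ext_R^{n-i}(R/I^t,R)_\pp \neq 0$ for some homogeneous prime $\pp \neq \mm$. By local duality over $R_\pp$, this means that $R_\pp/I^tR_\pp$ has non-zero local cohomology in degree $\height \pp-n+i$. Now apply Theorem \ref{persistence}(1).
\end{proof}

\section{Quadratic ideals associated with subspace arrangements}

In this section we fix an integer $m \ge 1$, a quadratic algebra $B$, and subspaces $K_1,\dots,K_r$ of $B_2$, $r \ge 1$, such that
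$$K_c^2 = 0 \quad \text{for } c = 1,\dots,r.$$
Let $S$, $\pi$, $N$ be as in Lemma \ref{double}. For each $c$ choose a list $g_{c,1},\dots,g_{c,e}$ of elements of $S_{(1,1)}$ whose images span $K_c$ and in which {\em every member occurs at least three times}. By further repetition we may take the same length $e \ge 3$ for all $c$. Let $L_c$ be the ideal of $S$ generated by this list.

Put $\Lambda = \{1,\dots,r\} \times \{1,\dots,m\}$, and call the first coordinate of $\lambda \in \Lambda$ its {\em color}. Let $R$ be the polynomial ring over $S$ in the variables
$$p_{\lambda,i},\ q_{\lambda,i},\ z_{\lambda,i} \qquad (\lambda \in \Lambda,\ 1 \le i \le e).$$
Let $X$ be the set of all variables $x$ and $p$, let $Y$ be the set of all variables $y$ and $q$, and let $Z$ be the set of all variables $z$. For $\lambda$ of color $c$ set
\begin{align*}
W_\lambda &:= (p_{\lambda,i}q_{\lambda,j}-\delta_{ij}g_{c,i} \mid 1 \le i,j \le e),\\
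D_\lambda &:= (z_{\lambda,i}p_{\lambda,j}-z_{\lambda,j}p_{\lambda,i} \mid 1 \le i<j \le e),
\end{align*}
where $\delta_{ij}$ is the Kronecker symbol. With $W = \sum_\lambda W_\lambda$ and $D = \sum_\lambda D_\lambda$, we define
$$I := (X)^2+(Y)^2+NR+W+D.$$
This is a quadratic ideal in the standard grading of $R$. In the proofs we use the bigrading of Lemma \ref{parity}, in which the generators of $N$ and $W$ have bidegree $(1,1)$ and those of $D$ have bidegree $(1,0)$.

Let $A = k[Z]$ and $\nn = (Z)$. Let $Z_c$ be the set of the variables $z_{\lambda,i}$ with $\lambda$ of color $c$, and let $\nn_c = (Z_c) \subset A$. An {\em arrangement} $\V = (V;V_1,\dots,V_r)$ is a finite-dimensional vector space with $r$ subspaces. It defines an $A$-module
$$M(\V) := (V \otimes A)\Big/\sum_{c=1}^r V_c \otimes \nn_c.$$
We are interested in the arrangements
$$\V_t := (B_{2t};\, K_1B_{2t-2},\dots,K_rB_{2t-2}).$$

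\begin{Theorem}\label{reduction}
For all $t \ge 1$ and $i < m$,
$$H_\mm^i(R/I^t) \cong H_\nn^i(M(\V_t))^{\oplus t}.$$
\end{Theorem}

For the proof we compare $I$ with the larger ideal $J := (X,Y)^2+D$. Let
$$E := \bigoplus_{j \ge 0} E_j, \qquad E_j := D^j/(D^{j+1}+(N+W)D^j).$$
Each bigraded component of $E_j$ is an $A$-module.

\begin{Lemma}\label{compare}
For all $t \ge 1$ the following hold.\par
{\rm (1)} $H_\nn^i(R/J^t) = 0$ for $i < m$.\par
{\rm (2)} There is an isomorphism of $A$-modules
$$J^t/I^t \cong \bigoplus_{j=0}^{t-1}\ \bigoplus_{\substack{a+b = 2t-j\\ b \text{ odd}}} (E_j)_{(a,b)}.$$
\end{Lemma}

\begin{proof}
Put $Q = (X)^2+(Y)^2+NR+W$. Then
$$I^t = \sum_{h=0}^t D^hQ^{t-h}, \qquad J^t = \sum_{h=0}^t D^h(X,Y)^{2(t-h)}.$$
Fix a bidegree $(a,b)$ and put $j = 2t-a-b$. If $j < 0$, both ideals contain $R_{(a,b)}$ by Lemma \ref{parity}.

Let $j \ge 0$. The ideal $D^h$ is generated in bidegree $(h,0)$, and
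$$(a-h)+b = 2(t-h)+(h-j).$$
By Lemma \ref{parity}, the $h$-th summands of $I^t$ and $J^t$ both vanish in bidegree $(a,b)$ if $h < j$, and both equal $(D^h)_{(a,b)}$ if $h > j$. For $h = j$, the summand of $J^t$ equals $(D^j)_{(a,b)}$. The summand of $I^t$ is the same if $b$ is even, and it is $((N+W)D^j)_{(a,b)}$ if $b$ is odd. Note that $(D^j)_{(a,b)} = 0$ if $j > t$, or if $j = t$ and $b$ is odd. This proves (2).

It also shows that $(J^t)_{(a,b)} = (D^j)_{(a,b)}$ for all $j \ge 0$. Hence $R/J^t$ has a finite filtration by $A$-modules whose factors are direct summands of $\gr_D(R)$. The ideals $D_\lambda$ are extended from ideals $\dd_\lambda \subset k[p_\lambda,z_\lambda]$ in disjoint sets of variables. So
\begin{equation}\label{graded}
\gr_D(R) \cong S[q] \otimes \bigotimes_{\lambda \in \Lambda} \gr_{\dd_\lambda}(k[p_\lambda,z_\lambda]).
\end{equation}
Now (1) follows from Lemmas \ref{minors} and \ref{tensor}.
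\end{proof}

Next we compute the contribution of a single index $\lambda$ to $E$. Regard $W_\lambda$ and $D_\lambda$ as ideals of $S[p_\lambda,q_\lambda,z_\lambda]$, and put
$$E^\lambda := \bigoplus_{j \ge 0} D_\lambda^j/(D_\lambda^{j+1}+W_\lambda D_\lambda^j).$$

\begin{Lemma}\label{block}
Let $\lambda$ have color $c$. There is a decomposition of $S[z_\lambda]$-modules
$$E^\lambda \cong \frac{S[z_\lambda]}{(L_c^2)+(z_\lambda)L_c}\ \oplus\ \big((S/L_c) \otimes H_\lambda\big),$$
where $H_\lambda$ is a torsion-free $k[z_\lambda]$-module. It respects the bigrading and the index $j$, and the first summand lies in the part $j = 0$.
\end{Lemma}

\begin{proof}
We drop the indices $\lambda$ and $c$. Write $w_{ij} = p_iq_j-\delta_{ij}g_i$ and $d_{ij} = z_ip_j-z_jp_i$. Let $g$ be a member of the list $g_1,\dots,g_e$. Given $i,j$, there is $l \notin \{i,j\}$ with $g_l = g$. Then
\begin{gather*}
gp_i = p_lw_{il}-p_iw_{ll}, \qquad gq_i = q_lw_{li}-q_iw_{ll},\\
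g\,d_{ij} = -d_{ij}w_{ll}-d_{jl}w_{il}-d_{li}w_{jl}.
\end{gather*}
The last identity is the relation $d_{ij}p_l+d_{jl}p_i+d_{li}p_j = 0$ multiplied by $q_l$. Since $W+(L) = (L)+(p)(q)$, we obtain
\begin{align}
(p,q)W &= (p,q)\big((L)+(p)(q)\big), \label{first}\\
DW &= D\big((L)+(p)(q)\big). \label{second}
\end{align}

For $j \ge 1$, equation \eqref{second} gives
$$D^j/(D^{j+1}+WD^j) \cong (S/L) \otimes \Big(\dd^j/\dd^{j+1} \ \oplus\ (q)k[q] \otimes \dd^j/(p)\dd^j\Big),$$
where we have separated the part of degree zero in the variables $q$ and used $\dd^{j+1} \subseteq (p)\dd^j$. The second factor is torsion-free over $k[z]$ by Lemma \ref{minors}.

It remains to treat the part $j = 0$, which is $S[p,q,z]/(W+D)$. By \eqref{first},
$$S[p,q]/(p,q)W \cong S \ \oplus\ (S/L) \otimes \Big((p)k[p] \oplus (q)k[q] \oplus \bigoplus_{i,j} k\,p_iq_j\Big).$$
To obtain $S[p,q]/W$ we divide by the $S$-span of the elements $w_{ij}$. This eliminates the generators $p_iq_j$, and the relations $Lp_iq_i = 0$ turn into the relations $Lg_i = 0$ in the summand $S$. Therefore,
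\begin{equation}\label{third}
S[p,q,z]/W \cong (S/L^2)[z] \ \oplus\ (S/L) \otimes \big((p)k[p,z] \oplus (q)k[q,z]\big).
\end{equation}
As an $S[z]$-module, the image of $D$ in this ring is generated by the products of the minors $d_{ij}$ with monomials in $p$ alone or in $q$ alone. The products with monomials in $p$, including $1$, generate $(S/L) \otimes \dd$. The products
$$d_{ij}q_l = (\delta_{jl}z_i-\delta_{il}z_j)g_l$$
generate the submodule $(z)L$ of the first summand of \eqref{third}, because every member of the list is repeated. Products with monomials in $q$ of higher degree vanish, since $Lq_l = 0$ in \eqref{third}. Hence
$$\frac{S[p,q,z]}{W+D} \cong \frac{S[z]}{(L^2)+(z)L} \ \oplus\ (S/L) \otimes \big((p)k[p,z]/\dd \oplus (q)k[q,z]\big).$$
The last factor is again torsion-free over $k[z]$ by Lemma \ref{minors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
The variables of $X$ and $Y$ are nilpotent modulo $I^t$. So $H_\mm^i(R/I^t) \cong H_\nn^i(R/I^t)$. By Lemma \ref{compare}(1) and the exact sequence
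$$0 \to J^t/I^t \to R/I^t \to R/J^t \to 0,$$
this module is isomorphic to $H_\nn^i(J^t/I^t)$ for $i < m$.

By \eqref{graded}, $E$ is the tensor product over $S$ of $S/N$ and the modules $E^\lambda$, $\lambda \in \Lambda$. Lemma \ref{block} now gives a decomposition
$$E = \bigoplus_{\Theta \subseteq \Lambda} E(\Theta),$$
where in $E(\Theta)$ we take the second summand of $E^\lambda$ for $\lambda \in \Theta$ and the first summand for $\lambda \notin \Theta$. This is a decomposition of $A$-modules which respects $j$ and the bigrading.

Assume that $\Theta$ contains an index of color $c$. Then $L_c$ annihilates $E(\Theta)$, so we may reduce all its tensor factors modulo $L_c$. For each of the $m$ indices $\lambda$ of color $c$, the corresponding factor becomes $(S/L_c) \otimes H_\lambda$ or $(S/L_c) \otimes k[z_\lambda]$. Thus $E(\Theta)$ has the form considered in Lemma \ref{tensor}, and $H_\nn^i(E(\Theta)) = 0$ for $i < m$. The same holds for all graded components of $E(\Theta)$, since they are direct summands.

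Consequently, only the components of
$$E(\emptyset) = S[Z]\Big/\Big((N)+\sum_c (L_c^2)+\sum_c \nn_cL_c\Big)$$
contribute to $H_\nn^i(J^t/I^t)$ for $i < m$. This module lies in the part $j = 0$. By Lemma \ref{compare}(2), the components in question are those of the $t$ bidegrees $(a,b)$ with $a,b$ odd and $a+b = 2t$. For each of them, Lemma \ref{double} identifies $(S/N)_{(a,b)}$ with $B_{2t}$. The image of $L_c$ is $K_cB_{2t-2}$, and the image of $L_c^2$ is zero because $K_c^2 = 0$. Therefore $E(\emptyset)_{(a,b)} \cong M(\V_t)$, which completes the proof.
\end{proof}

\begin{Example}
Let $B = k[u,v]/(u^2,v^2)$, $r = 1$ and $K_1 = B_2$. We may take $e = 3$, so that $R$ has $4+9m$ variables. Here $M(\V_1) = k$ and $M(\V_t) = 0$ for $t \ge 2$. Hence $\depth R/I = 0$, whereas $\depth R/I^t \ge m$ for all $t \ge 2$.
\end{Example}

\section{Existence of quadratic ideals with a given depth function}

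We keep the notation of Section 3. The module $M(\V)$ is additive with respect to direct sums of arrangements. Two kinds of summands will be enough for our purpose.

We call $\V$ {\em degenerate} if $V_c = 0$ for some $c$. For $0 \le s \le r-2$, we call $\V$ a {\em circuit of type $s$} if $\dim V = s+1$ and there are vectors $\ell_1,\dots,\ell_{s+2}$ spanning $V$ with $\ell_1+\dots+\ell_{s+2} = 0$ such that
$$V_c = k\ell_c \ \text{ for } c \le s+2, \qquad V_c = V \ \text{ for } c > s+2.$$

\begin{Lemma}\label{circuit}
Let $i < m$.\par
{\rm (1)} If $\V$ is degenerate, then $H_\nn^i(M(\V)) = 0$.\par
{\rm (2)} If $\V$ is a circuit of type $s$, then $H_\nn^i(M(\V))$ is $k$ for $i = s$ and zero for $i \neq s$.
\end{Lemma}

\begin{proof}
If $V_c = 0$, then $M(\V) = M' \otimes k[Z_c]$ for a module $M'$ over the ring of the other variables. Since $|Z_c| \ge m$, part (1) follows from Lemma \ref{tensor}.

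For (2), let $A' = k[Z_1,\dots,Z_{s+2}]$, regarded as a quotient of $A$. Let $C^\bullet$ be the tensor product of the complexes $k[Z_c] \to k$, $c = 1,\dots,s+2$, each placed in degrees $0$ and $1$. Since these maps are surjective, $C^\bullet$ is exact in positive degrees. Its first differential is the diagonal map
$$A' \to \bigoplus_{c=1}^{s+2} A'/\nn_cA'.$$
The cokernel of this map is $M(\V)$, because $\sum \ell_c = 0$ is the only relation among the vectors $\ell_c$ up to a scalar. So we have an exact sequence
$$0 \to M(\V) \to C^2 \to \dots \to C^{s+2} = k \to 0.$$
For $a \le s+1$, the module $C^a$ is a direct sum of polynomial rings in at least $m$ of the variables $Z$. Hence $H_\nn^i(C^a) = 0$ for $i < m$. Breaking the sequence into short exact sequences, we get $H_\nn^i(M(\V)) \cong H_\nn^{i-s}(k)$ for $i < m$.
\end{proof}

The next lemma places a circuit at one prescribed exponent, or at all exponents from a prescribed one on.

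\begin{Lemma}\label{basic}
Let $s \ge 0$, $d \ge 1$ and $r \ge s+2d+1$. Let $\Sigma = \{d\}$ or $\Sigma = \{d,d+1,\dots\}$. There are a quadratic algebra $B$ and subspaces $K_1,\dots,K_r \subseteq B_2$ with $K_c^2 = 0$ such that $\V_t$ is\par
{\rm (1)} a direct sum of degenerate arrangements if $t \notin \Sigma$,\par
{\rm (2)} a direct sum of degenerate arrangements and one circuit of type $s$ if $t \in \Sigma$.
\end{Lemma}

\begin{proof}
If $\Sigma = \{d\}$, set
$$B = k[u_1,\dots,u_{s+1},v_1,\dots,v_{2d-1}]\big/\big((u_1,\dots,u_{s+1})^2+(v_1^2,\dots,v_{2d-1}^2)\big).$$
In the other case, adjoin one more variable $v_0$ without further relations. Let $U$ be the span of $u_1,\dots,u_{s+1}$. Put $\ell_c = u_c-u_{c-1}$ for $c = 1,\dots,s+2$, where $u_0 = u_{s+2} = 0$. These vectors span $U$ and have sum zero. By the assumption on $r$, there is a surjective map $\sigma: \{s+3,\dots,r\} \to \{1,\dots,2d-1\}$. Define
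$$K_c = k\,\ell_cv_1 \ \text{ for } c \le s+2, \qquad K_c = Uv_{\sigma(c)} \ \text{ for } c > s+2.$$
Then $K_c^2 = 0$ because $U^2 = 0$.

The algebra $B$ is the direct sum of the spaces $k\mu$ and $U\mu$, where $\mu$ runs through the non-zero monomials in the variables $v$. Every ideal $K_cB$ is compatible with this decomposition. Hence $\V_t$ is the direct sum of the arrangements induced on those spaces which lie in degree $2t$.

The arrangement on $k\mu$ is degenerate because all its subspaces are zero. If some $v_j$, $j \ge 1$, does not divide $\mu$, then the arrangement on $U\mu$ is degenerate, as one sees from an index $c$ with $\sigma(c) = j$. If $v_1 \cdots v_{2d-1}$ divides $\mu$, then the arrangement on $U\mu$ is a circuit of type $s$.

Without $v_0$ there is only one space of the last kind, and it lies in degree $2d$. With $v_0$ there is exactly one in each degree $\ge 2d$.
\end{proof}

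\begin{Theorem}\label{cohomology}
Let $\varphi_0,\dots,\varphi_{m-1}$ be convergent non-negative numerical functions. There is a quadratic ideal $I$ in a polynomial ring $R$ over $k$ such that
$$\dim_k H_\mm^i(R/I^t) = t\,\varphi_i(t) \quad \text{for } 0 \le i < m \text{ and } t \ge 1.$$
\end{Theorem}

\begin{proof}
Each $\varphi_i$ is a finite sum of indicator functions of sets $\Sigma$ as in Lemma \ref{basic}. So there is a finite family of pairs $(s_\gamma,\Sigma_\gamma)$ such that $\varphi_i(t)$ is the number of indices $\gamma$ with $s_\gamma = i$ and $t \in \Sigma_\gamma$. Choose $r \ge 1$ large enough for all these pairs, and let $B^\gamma$ and $K_1^\gamma,\dots,K_r^\gamma$ be given by Lemma \ref{basic}.

Let $B$ be the fiber product of the algebras $B^\gamma$ over $k$. It is obtained from their tensor product by setting all products of variables from different factors equal to zero. Thus $B$ is a quadratic algebra, and $B_j = \bigoplus_\gamma B_j^\gamma$ for $j \ge 1$. Put $K_c = \bigoplus_\gamma K_c^\gamma$. Then $K_c^2 = 0$ and
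$$K_cB_{2t-2} = \bigoplus_\gamma K_c^\gamma B_{2t-2}^\gamma \quad \text{for all } t \ge 1.$$
Therefore $\V_t$ is a direct sum of degenerate arrangements and of $\varphi_i(t)$ circuits of type $i$ for each $i < m$. By Lemma \ref{circuit}, $\dim_k H_\nn^i(M(\V_t)) = \varphi_i(t)$ for $0 \le i < m$. The conclusion follows from Theorem \ref{reduction}.
\end{proof}

\begin{Theorem}\label{main}
Let $k$ be any field and $f$ any convergent non-negative numerical function. There is a quadratic ideal $I$ in a polynomial ring $R$ over $k$ such that $\depth R/I^t = f(t)$ for all $t \ge 1$.
\end{Theorem}

\begin{proof}
Choose $m > \max f$. Let $\varphi_i(t) = 1$ if $f(t) = i$, and $\varphi_i(t) = 0$ otherwise. For the ideal of Theorem \ref{cohomology}, the least $i$ with $H_\mm^i(R/I^t) \neq 0$ is $f(t)$.
\end{proof}

\begin{Remark}
The algebra $B$ in the proof of Theorem \ref{cohomology} has monomial relations, and each $K_c$ is spanned by monomials and differences of two monomials. Hence $I$ can be generated by quadrics with at most three terms and coefficients $\pm 1$, and the same quadrics work over every field.
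\end{Remark}

\begin{Remark}
Multiplying $I$ by a power of a variable does not change the isomorphism class of the modules $I^t$, nor therefore the depth function. So for every $d \ge 2$, each convergent non-negative numerical function is the depth function of an ideal generated by forms of degree $d$.
\end{Remark}

Finally, we show that Theorem \ref{persistence} cannot be improved.

\begin{Theorem}\label{patterns}
{\rm (1)} A set $\Sigma$ of positive integers has the form $\{t \mid \vv(I) \in \Ass R/I^t\}$ for a quadratic ideal $I$ if and only if it is finite or cofinite.\par
{\rm (2)} A non-negative numerical function has the form $\depth R_\pp/I^tR_\pp$ for a quadratic ideal $I$ and a prime $\pp \supseteq I$ not containing $\vv(I)$ if and only if it is non-increasing.
\end{Theorem}

\begin{proof}
(1) The condition is necessary because $\Ass R/I^t$ is constant for $t \gg 1$ \cite{Br1}. Conversely, let $f$ be $0$ on $\Sigma$ and $1$ elsewhere, and let $I$ be the ideal constructed for Theorem \ref{main}. Then $\mm \in \Ass R/I^t$ if and only if $t \in \Sigma$. The variables of $X$ and $Y$ lie in $\sqrt I$, and those of $Z$ are, up to sign, partial derivatives of the generators of $D$. Hence $\vv(I) = \mm$.

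(2) The condition is necessary by Theorem \ref{persistence}. Conversely, a non-increasing non-negative numerical function $f$ is convergent. Let $I \subset R$ be a quadratic ideal with depth function $f$. Put $R' = R[u,v]$, $I' = IR'+(uv)$ and $\pp = \mm R'+(u)$. Then $v \in \vv(I') \setminus \pp$. Applying Lemma \ref{split} to $g = uv$, we obtain
$$\depth R'_\pp/(I')^tR'_\pp = \min_{1 \le s \le t} f(s) = f(t). \qedhere$$
\end{proof}

The ideals constructed in this paper are not radical. Our results therefore leave open the following problem, whose answer is positive for edge ideals by \cite{WL}.

\begin{Problem}
Is the depth function of a radical quadratic ideal non-increasing? Is this true for all binomial edge ideals?
\end{Problem}

\end{document}
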